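\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BB}{\mathbb{B}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\CT}{CT}

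\begin{document}

\title[Eichler--Selberg type relations in every weight and signature]{Higher theta lifts and Eichler--Selberg type relations in every weight and every signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit Eichler--Selberg type relation for every Rankin--Cohen bracket of a mock modular form with holomorphic shadow and a holomorphic modular form. The bracket may have any weight, poles at the cusps are allowed, and no convergence hypothesis is made. The correction term is a special value of an analytically continued series of Gauss hypergeometric functions. The corrected bracket is modular in weight above $2$. In the remaining weights it is a mock modular form whose shadow is exactly the obstruction to modularity. This extends a theorem of Males from signature $(1,1)$ to all indefinite signatures and all spherical polynomials. On Lorentzian lattices we also give a correction term whose coefficients are finite sums of values of polynomials.
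\end{abstract}

\maketitle

\section{Introduction}

A regularised theta lift can often be computed twice, by unfolding and by Stokes' theorem, and comparing the answers gives identities for the coefficients of harmonic Maass forms. This principle underlies the formulas for CM values of Green functions of Bruinier--Yang \cite{BY} and Bruinier--Ehlen--Yang \cite{BEY}, and the recurrences for mock theta functions of Bruinier--Schwagenscheidt \cite{BS}.

Males \cite{Ma} applied it to the higher Siegel lift. Let $(L,Q)$ be an even lattice of signature $(r,n)$ with $r,n\geq1$. Let $w$ be a special point, that is, a rational positive definite subspace of $L\otimes\R$ of dimension $r$, and put $P=L\cap w$ and $N=L\cap w^\perp$. Let $\cG_P$ be a harmonic Maass form with shadow $\Theta_P$. In our normalisation (see Section \ref{sec:prelim}), \cite[Theorem 1.1]{Ma} says that for $(r,n)=(1,1)$ and $j>0$ the function
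\begin{equation}\label{eq:males}
[\cG_P^+,\Theta_{N^-}]_j^L-\frac{4\pi}{4^j}\binom{2j}{j}\sum_{\substack{X\in L'\\ Q(X)<0}}\Big(\sqrt{|Q(X_{w^\perp})|}-\sqrt{Q(X_w)}\Big)^{2j+1}q^{-Q(X)}\e_X
\end{equation}
is modular of weight $2j+2$. This is a vector-valued form of the Eichler--Selberg type relations of Mertens \cite{Mer}.

One would like such a relation for every bracket $[f^+,g]_j$, where $f^+$ is mock modular of weight $k$ and $g$ is modular of weight $\ell$. Imamo\u{g}lu, Raum, and Richter \cite{IRR} treated products by holomorphic projection. Mertens \cite{Mer}, building on notes of Zagier, treated brackets for positive $k,\ell\neq1$ with $k+\ell\geq2$ integral, assuming moderate growth and absolute convergence. Mertens and Ono \cite{MO} allowed poles, for cusp forms of even weight and brackets of weight exactly $2$. Males and Mono \cite{MM} carried the unfolding argument of \cite{Ma} over to signature $(r,n)$ for $j>0$. Recent applications of holomorphic projection include \cite{BGKR,ORR,Wan}.

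Two obstacles limit these methods, and both are pointed out in Remark (3) after \cite[Theorem 1.1]{MO}. Holomorphic projection needs weight at least $2$, and the series forming the correction term need not converge. Our main theorem removes both.

Let $f$ be a harmonic Maass form of weight $k\in\frac12\Z$ whose shadow $\xi_kf=\sum_{t\geq0}a(t)q^t$ is a holomorphic modular form. Let $g=\sum_{t\geq0}b(t)q^t$ be a holomorphic modular form of weight $\ell\in\frac12\Z$, $\ell>0$. Both may transform with any finite-dimensional unitary representation of $\mathrm{Mp}_2(\Z)$, so forms on subgroups of finite index are included. Fix $j\geq0$ and put
\[
\kappa=k+\ell+2j,\qquad s_j=\max\left(\tfrac\kappa2,1-\tfrac\kappa2\right),\qquad \lambda(s)=\left(s-\tfrac\kappa2\right)\left(s+\tfrac\kappa2-1\right).
\]
Write $A=s+\frac{\ell-k}2$ and $B=s+1-\frac{k+\ell}2$, and let $(k)_j$ be the rising factorial. For $m\geq0$ and $\re(s)$ large we define
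\begin{equation}\label{eq:Phi}
\Phi_m(s)=(4\pi)^{k-1}\frac{(k)_j}{j!}\,\frac{\Gamma(A)\Gamma(B)}{\Gamma(2s)}\sum_{t>0}\frac{\overline{a(t)}\otimes b(t+m)}{(t+m)^{A}}\,{}_2F_1\Big(A,B;2s;\frac m{t+m}\Big).
\end{equation}

We call the case $(k,j)=(1,0)$, $\overline{a(0)}\otimes b(0)\neq0$ \emph{exceptional}. There a pole has to be cancelled by an Eisenstein series. Let $E(\tau,s)$ be the Eisenstein series of weight $\kappa$ with leading term $v^{s-\kappa/2}\,\overline{a(0)}\otimes b(0)$, where $\tau=u+iv$. For $m>0$ let $e_m(s)$ be the limit as $v\to\infty$ of its coefficient of $q^m$, and put
\[
\Phi_m^*(s)=\Phi_m(s)+\frac{\kappa-1}{\lambda(s)}\,m^{1-s-\kappa/2}e_m(s).
\]
In every other case put $\Phi_m^*=\Phi_m$.

The term $t=0$ is elementary. For $m>0$ let
\[
d(m)=\begin{dcases}
\frac{(4\pi)^{k-1}\,\Gamma(\ell+j)}{(k-1)\,\Gamma(k+\ell+j-1)}\,m^{k+j-1}&\text{if }k\neq1,\\
m^j\Big(\log(4\pi m)-\frac{\Gamma'}{\Gamma}(\ell+j)-\sum_{h=1}^j\frac1h\Big)&\text{if }k=1.
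\end{dcases}
\]
Set $d(0)=d(1)$ if $j=1-k>0$, and $d(0)=0$ otherwise.

\begin{theorem}\label{thm:main}
For $m>0$ the function $\Phi_m^*(s)$ continues meromorphically to $s=s_j$ and is holomorphic there. If $\kappa\leq1$, the same holds for $\Phi_0(s)$. Put
\[
\cR=\begin{cases}
\sum_{m\geq0}d(m)\,\overline{a(0)}\otimes b(m)\,q^m&\text{if }\kappa>1,\\
\frac12\Phi_0(s_j)&\text{if }\kappa=1,\\
\Phi_0(s_j)&\text{if }\kappa<1.
\end{cases}
\]
Then
\begin{equation}\label{eq:main}
[f^+,g]_j-\sum_{m>0}m^{\max(\kappa-1,0)}\,\Phi_m^*(s_j)\,q^m-\cR
\end{equation}
is the holomorphic part of a harmonic Maass form $\cM$ of weight $\kappa$. Moreover:
\begin{enumerate}
\item If $\kappa>2$, then \eqref{eq:main} is a weakly holomorphic modular form. It is holomorphic if $[f^+,g]_j$ is bounded at $i\infty$.
\item If $\kappa\leq2$, then $\xi_\kappa\cM$ is the square-integrable holomorphic modular form of weight $2-\kappa$ whose Petersson product with every such form $\phi$ is
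\[
(\phi,\xi_\kappa\cM)=\CT\big\langle\phi,[f^+,g]_j\big\rangle .
\]
Hence \eqref{eq:main} is weakly holomorphic modular whenever some series in positive powers of $q$ completes $[f^+,g]_j$ to a weakly holomorphic modular form.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:lattice}
Let $L$ have any signature $(r,n)$, and let $\varphi$ and $\psi$ be spherical polynomials on $w$ and $w^\perp$. Let $\cG$ be any harmonic Maass form with shadow $\Theta_{P,\varphi}$, and let $j\geq0$. Then $[\cG^+,\Theta_{N^-,\psi}]_j^L$ satisfies the relation \eqref{eq:main} for $\rho_{L^-}$. Here $k=2-\frac r2-\deg\varphi$, $\ell=\frac n2+\deg\psi$, and the sum over $t$ in \eqref{eq:Phi} becomes
\begin{equation}\label{eq:lattice}
\sum_{\substack{X\in L',\ X_w\neq0\\ Q(X)=-m}}\frac{\overline{\varphi(X_w)}\,\psi(X_{w^\perp})}{|Q(X_{w^\perp})|^{A}}\,{}_2F_1\Big(A,B;2s;\frac{Q(X)}{Q(X_{w^\perp})}\Big)\e_X .
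\end{equation}
\end{corollary}

\begin{remarks}
(1) For $m>0$ there are $O(T^{r+n-2+\varepsilon})$ vectors of size at most $T$ in \eqref{eq:lattice}, so the series converges absolutely for $\re(s)>\frac{r+n}4$. When $\varphi=\psi=1$, this covers $s_j$ exactly for $j>\frac r2-1$. If $r\geq4$ is even, then $(k)_j=0$ throughout that range, so every relation with a non-zero series lies outside it.

(2) When $\kappa\geq2$ and the hypotheses of \cite{IRR,Mer} hold, \eqref{eq:main} is the holomorphic projection of $[f,g]_j$. For $r=2$ and $\varphi=\psi=1$ the series are values of the Green functions of \cite{BY,BEY}. For $k=\ell=\frac12$ and $j=0$, compare the weight one forms of Charollois and Li \cite{CL}.

(3) The shadow in part (2) can be a non-zero cusp form. In Section \ref{sec:examples} we show that in signature $(40,8)$ with $j=2$ no power series completes the bracket to a modular form. So the literal extension of \eqref{eq:males} to all signatures is false.

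(4) The proof replaces holomorphic projection by the resolvent of the Laplacian. Continuing shifted convolutions and Poincar\'e series by the resolvent goes back to Selberg \cite{Sel} and Fay \cite{Fay}; see also \cite{Bru,Mau}. Ehlen and Sankaran \cite{ES} give a related construction of preimages under the lowering operator.
\end{remarks}

For Lorentzian lattices with $n\geq2$, the remarks after \cite[Theorem 1.1]{Ma} anticipate correction terms involving the arcsine. These are the infinite series \eqref{eq:lattice}. Our second theorem shows that finite sums of polynomials can be used instead.

Let $r=1$ and $n\geq2$. Choose $c\in w$ with $Q(c)=1$, and write $X=xc+Y$ with $Y\in w^\perp$ and $|Y|^2=-Q(Y)$. Let $k\in\{\frac12,\frac32\}$, and let $\cG$, $\psi$, $\ell$ be as in Corollary \ref{cor:lattice} with $\varphi=x^{3/2-k}$. Put $C=4\pi$ if $k=\frac32$ and $C=-\frac12$ if $k=\frac12$. The polynomial
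\begin{equation}\label{eq:p}
p(X)=x^{k-\frac12}\,\psi(Y)\sum_{h=0}^j\binom{k+j-1}{j-h}\binom{\ell+j-1}{h}x^{2h}|Y|^{2j-2h}
\end{equation}
is spherical on $L\otimes\R$ of degree $\nu=\kappa-\frac{n+1}2$. For $c'$ in the same cone of positive vectors as $c$, consider the indefinite theta series of Zwegers \cite{Zwe} and Roehrig--Zwegers \cite{RZ},
\[
\vartheta^{c,c'}[p]=\sum_{X\in L'}\big(\sgn(X,c)-\sgn(X,c')\big)p(X)\,q^{-Q(X)}\e_X .
\]
Let $\Gamma_L$ be the group of automorphisms of $L$ that preserve this cone and act trivially on $L'/L$. Let $\BB_h$ be the periodic Bernoulli functions, with $\BB_0=1$ and $\BB_1(0)=0$.

\begin{theorem}\label{thm:finite}
The function $[\cG^+,\Theta_{N^-,\psi}]_j^L+C\Lambda$ is a weakly holomorphic modular form of weight $\kappa$ for $\rho_{L^-}$, for each of the following choices of $\Lambda$. Every Fourier coefficient of $\Lambda$ is a finite sum.
\begin{enumerate}
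\item Let $\nu>0$, which is automatic for $k=\frac32$. There are finitely many $\sigma_h\in\Gamma_L$ and spherical polynomials $p_h$ of degree $\nu$ with $p=\sum_h(p_h-p_h\circ\sigma_h)$. For any such decomposition take $\Lambda=\sum_h\vartheta^{c,\sigma_hc}[p_h]$.
\item Let $z\in L$ be primitive and isotropic with $(z,c)>0$. There is a spherical polynomial $\tilde p$ of degree $\nu+1$ with directional derivative $\partial_z\tilde p=p$. For any such $\tilde p$, and with $t_X=(X,c)/(z,c)$, take
\begin{align*}
\Lambda={}&\sum_{\substack{X\in L'\\ (X,z)\neq0}}\big(\sgn(X,c)-\sgn(X,z)\big)p(X)\,q^{-Q(X)}\e_X\\
&-2\sum_{X\in(L'\cap z^\perp)/\Z z}\ \sum_{h=0}^{\nu+1}\frac{\BB_h(t_X)}{h!}\,(\partial_z^h\tilde p)(X-t_Xz)\,q^{-Q(X)}\e_X .
\end{align*}
\end{enumerate}
\end{theorem}

The only case left out is that of constant $p$ on an anisotropic lattice, which forces $k=\frac12$, $j=0$, and $n\leq3$. Theorem \ref{thm:main} still applies there. Part (1) is an inhomogeneous version of a criterion of Roehrig and Zwegers \cite{RZ}, who obtain cusp forms from the condition $\sum_h(p_h-p_h\circ\sigma_h)=0$. For boundary terms like those in part (2), compare \cite{BS,FM} and the sequel to \cite{RZ}. Class number relations of another kind for binary theta functions were recently found in \cite{BGKMY}.

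We close with an application of Theorem \ref{thm:main} in signature $(8,8)$. For $m\geq1$,
\begin{multline}\label{eq:E8}
\sideset{}{^*}\sum_{t\geq1}\sigma_3(t)\sigma_3(t+m)\Big(\frac1{t^3}-\frac1{(t+m)^3}\Big)\\
=-\sum_{0<t<m}\sigma_{-3}(t)\sigma_3(m-t)-\zeta(3)\Big(\sigma_3(m)+\frac{\sigma_1(m)}{10}\Big).
\end{multline}
The star means that the difference in parentheses is replaced by $3m(t+m)^{-s-3}\,{}_2F_1(s+3,s;2s;\frac m{t+m})$, which it equals at $s=1$, and that the sum is continued to $s=1$.

\subsection*{Outline}
Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:lift} we write $\Phi_m(s)$ as an unfolded lift, continue it, and evaluate it at $s_j$. Section \ref{sec:ES} contains the proofs of the theorems, followed by examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Harmonic Maass forms}
We write $q=e^{2\pi i\tau}$ and $d\mu=v^{-2}du\,dv$, and $\cF$ is the standard fundamental domain. The differential operators are
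\[
D=\frac1{2\pi i}\frac{\partial}{\partial\tau},\qquad R_k=-4\pi D+\frac kv,\qquad L_k=-2iv^2\frac{\partial}{\partial\bar\tau},\qquad \xi_kf=v^{k-2}\overline{L_kf}.
\]
We drop the subscript of $R$ when the weight is clear. Each representation space comes with an orthonormal basis, which defines complex conjugation and the bilinear pairing $\langle\cdot,\cdot\rangle$. Fourier exponents lie in finitely many classes modulo $\Z$, and $\CT$ denotes the constant term.

In this paper a harmonic Maass form of weight $k$ is a function that transforms with weight $k$ and has an expansion
\begin{equation}\label{eq:f}
f=f^++\sum_{t\geq0}\overline{a(t)}\,\epsilon_t(v)\,q^{-t},\qquad \epsilon_t'(v)=v^{-k}e^{-4\pi tv}.
\end{equation}
Here $f^+$ is a holomorphic Fourier series with finitely many negative terms. For $t>0$ we require $\epsilon_t(\infty)=0$. We take $\epsilon_0=v^{1-k}/(1-k)$ if $k\neq1$, and $\epsilon_0=\log v$ if $k=1$. Then $\xi_kf=\sum a(t)q^t$ is a holomorphic modular form of weight $2-k$ for the dual representation.

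We call a form $G$ of weight $k$ square-integrable if $\int_\cF|G|^2v^kd\mu<\infty$, and use the same word for $G$ multiplied by a power of $v$. A holomorphic modular form of weight less than $1$ is square-integrable. In weight at least $1$ only cusp forms are.

\subsection{Rankin--Cohen brackets}
For smooth $f$ and $g$ of weights $k$ and $\ell$ let
\begin{equation}\label{eq:RC}
[f,g]_j=\sum_{h=0}^j(-1)^h\binom{k+j-1}{j-h}\binom{\ell+j-1}{h}D^hf\otimes D^{j-h}g .
\end{equation}
The right-hand side is unchanged if $D$ is replaced by $-\frac1{4\pi}R$ throughout \cite[Section 5.2]{Zag2}. If $f$ is harmonic and $g$ is holomorphic, then \cite[Proposition 3.6]{BEY} gives
\begin{equation}\label{eq:lower}
L_{k+\ell+2j}[f,g]_j=\frac{(k)_j}{j!}(-4\pi)^{-j}\,L_kf\otimes R^j_\ell g .
\end{equation}
Both statements are local identities, valid for all real $k$ and $\ell$.

\subsection{Theta functions}
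The bilinear form on $L$ satisfies $(X,X)=2Q(X)$. We write $L'$ for the dual lattice, $L^-$ for $(L,-Q)$, and $\rho_L$ for the Weil representation on $\C[L'/L]$. The basis vector of the class of $X$ is $\e_X$. A polynomial is spherical if it is homogeneous and annihilated by the Laplacian of $Q$.

For $P$ positive definite of rank $r$ and $\varphi$ spherical, $\Theta_{P,\varphi}=\sum_{X\in P'}\varphi(X)q^{Q(X)}\e_X$ is a holomorphic modular form of weight $\frac r2+\deg\varphi$ for $\rho_P$. It is the shadow of a harmonic Maass form by \cite[Theorem 3.7]{BF}. The trace $F\mapsto F^L$ from $P\oplus N$ to $L$ sends $\e_X$ to $\e_X$ if $X\in L'$, and to $0$ otherwise. It intertwines the Weil representations, and also their duals \cite[Section 3]{BY}.

In signature $(1,n)$ put $\square=\partial_x^2-\Delta_Y$, where $\Delta_Y$ is the Euclidean Laplacian for $|Y|^2$. This operator does not depend on $c$. We use the theorem of Vign\'eras in the following form.

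\begin{proposition}[\cite{Vig}; see also \cite{RZ}]\label{prop:vig}
Let $U(X,v)$ be smooth, with
\[
U(X,v)=v^{-\nu/2}U(\sqrt v X,1),\qquad \partial_vU=-\frac{\square U}{16\pi v^2},
\]
and suppose that $U(X,1)e^{2\pi Q(X)}$ is a Schwartz function. Then $\sum_{X\in L'}U(X,v)q^{-Q(X)}\e_X$ transforms with weight $\nu+\frac{n+1}2$ for $\rho_{L^-}$.
\end{proposition}

\subsection{The resolvent}
Let $\cL$ be the Hilbert space of square-integrable forms of weight $\kappa-2$ for a fixed unitary representation, and put $\cD=-L_\kappa R_{\kappa-2}$. Then
\begin{equation}\label{eq:power}
Rv^{a}=(a+\kappa-2)v^{a-1},\qquad \cD v^a=-(a-1)(a+\kappa-2)v^a .
\end{equation}
We quote the following from Roelcke \cite{Roe}; see also \cite[Chapter 1]{Fis}. The operator $\cD$ is self-adjoint on its natural domain in $\cL$, where $(\cD G,G)=\|RG\|^2$. Its eigenvalues have finite multiplicity and no finite accumulation point. The complement of the eigenfunctions has a spectral expansion in finitely many Eisenstein series $E_h(\tau,\frac12+it)$, $t\in\R$, of eigenvalue $\frac14(\kappa-1)^2+t^2$. These series are meromorphic in $s$ and have no poles on $\re(s)=\frac12$. Away from poles they are, up to exponentially decaying terms, combinations of $v^{1+s-\kappa/2}$ and $v^{2-s-\kappa/2}$ at the cusp.

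The kernel of $\cD$ is the kernel of $R$ in $\cL$. It consists of the functions $v^{2-\kappa}\bar\phi$ with $\phi$ a square-integrable holomorphic modular form of weight $2-\kappa$. Let $\Pi$ be the orthogonal projection onto it.

Let $\cL^+$ be the space of $\Psi$ for which $v\Psi$ is square-integrable. Let $\cE_K$ be the space of $G$ for which $v^{-K}G$ and $v^{-K}RG$ are square-integrable. Note that $\lambda(s)\geq(s-s_j)^2>0$ for $s>s_j$.

\begin{lemma}\label{lem:res}
The operator $(\cD+\lambda(s))^{-1}\colon\cL^+\to\cE_1$, defined for $s>s_j$, continues meromorphically to the union $\Omega$ of the half-plane $\re(s)>\frac12$ and a disc around $\frac12$. If $\Psi_s\in\cL^+$ is holomorphic at $s_j$, then so is $R(\cD+\lambda(s))^{-1}\Psi_s$, and
\[
\lambda(s)(\cD+\lambda(s))^{-1}\Psi_s\longrightarrow\Pi\Psi_{s_j}\quad\text{in }\cL\text{ as }s\downarrow s_j .
\]
\end{lemma}

\begin{proof}
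We have $\lambda(s)=(s-\frac12)^2-\frac14(\kappa-1)^2$. So the discrete spectrum and the part $|t|>1$ of the continuous spectrum contribute a meromorphic function on $\Omega$ with values in the domain of $\cD$. The rest of $(\cD+\lambda(s))^{-1}\Psi$ is a constant multiple of
\[
\int_{-1}^1\frac{I(t)\,dt}{t^2+(s-\frac12)^2},\qquad I(t)=\sum_h\big(\Psi,E_h(\cdot,\tfrac12+i\bar t)\big)E_h(\cdot,\tfrac12+it).
\]
For $\Psi\in\cL^+$ the function $I$ is holomorphic near $[-1,1]$ with values in $\cE_1$. Move the path upwards near $0$, across $t=i(s-\frac12)$. This adds the term $\pi I(i(s-\frac12))/(s-\frac12)$ and gives the continuation to a disc around $\frac12$.

If $\pi_\Psi$ is the spectral measure of $\Psi\in\cL$, then for $\lambda>0$
\[
\lambda\,\|R(\cD+\lambda)^{-1}\Psi\|^2=\int_{[0,\infty)}\frac{\lambda y}{(y+\lambda)^2}\,d\pi_\Psi(y).
\]
This is at most $\frac14\|\Psi\|^2$, and it tends to $0$ with $\lambda$ by dominated convergence. Hence $(s-s_j)R(\cD+\lambda(s))^{-1}\Psi_s\to0$ as $s\downarrow s_j$, which rules out a pole. Finally, the operators $\lambda(\cD+\lambda)^{-1}$ have norm at most $1$ and converge strongly to $\Pi$.
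\end{proof}

\section{The higher theta lift}\label{sec:lift}

Keep the notation of Theorem \ref{thm:main}, and put $F=[f,g]_j$. Write $[f^+,g]_j=\sum c^+(m)q^m$ and $[\epsilon_tq^{-t},q^{t+m}]_j=\alpha_{m,t}(v)q^m$. For fixed $m$, the coefficient of $q^m$ in $F$ is
\[
\alpha=c^+(m)+\alpha_0+\alpha_>,\qquad \alpha_0=\overline{a(0)}\otimes b(m)\,\alpha_{m,0},\qquad \alpha_>=\sum_{t>0}\overline{a(t)}\otimes b(t+m)\,\alpha_{m,t}.
\]
The function $\alpha_>$ and its derivative decay exponentially as $v\to\infty$.

\subsection{A series representation}
For $m\geq0$ put $\varpi(v)=v^{\kappa-2}e^{-4\pi mv}$ and
\[
\omega_s(v)=\frac{\Gamma(s+1-\frac\kappa2)}{\Gamma(2s)}(4\pi v)^{s+\frac\kappa2-1}e^{-4\pi mv}\,{}_1F_1\big(s+1-\tfrac\kappa2;2s;4\pi mv\big).
\]
Kummer's differential equation reads
\begin{equation}\label{eq:kummer}
\varpi\cdot(\omega_s'/\varpi)'=\lambda(s)\,v^{-2}\omega_s .
\end{equation}
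For $m>0$ we have $\omega_s\to m^{1-s-\kappa/2}$ and $\omega_s'\to0$ as $v\to\infty$. Since $s_j+\frac\kappa2-1=\max(\kappa-1,0)$, the function $\omega_*=m^{\max(\kappa-1,0)}\omega_{s_j}$ tends to $1$. Explicitly,
\begin{equation}\label{eq:omegastar}
\omega_*(v)=\frac1{\Gamma(\kappa-1)}\int_0^{4\pi mv}y^{\kappa-2}e^{-y}dy\quad\text{if }\kappa>1,\qquad \omega_*=1\quad\text{if }\kappa\leq1 .
\end{equation}
In both cases $\omega_*'$ is a constant multiple of $\varpi$.

Up to normalisation, $\omega_sq^{-m}$ is the seed of the Maass--Poincar\'e series of weight $2-\kappa$. So the following integral is the unfolded higher lift of that series, and the result extends \cite[Theorem 3.1]{Ma}.

\begin{proposition}\label{prop:series}
For $m\geq0$ and $\re(s)$ large, $\int_0^\infty\alpha_>'\,\omega_s\,dv=\Phi_m(s)$.
\end{proposition}

\begin{proof}
Let $\partial=v^2\frac d{dv}$. By induction, $R_\ell^jq^{y}=v^{-\ell-2j}e^{4\pi yv}\partial^j(v^\ell e^{-4\pi yv})\,q^y$. Hence \eqref{eq:lower} gives
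\begin{equation}\label{eq:alpha}
\alpha_{m,t}'=\frac{(k)_j}{j!}(-4\pi)^{-j}v^{-\kappa}e^{4\pi mv}\,\partial^j\big(v^\ell e^{-4\pi(t+m)v}\big).
\end{equation}
The operator $\partial$ is skew for the measure $v^{-2}dv$, and
\[
\partial\big(\Gamma(a)v^a{}_1F_1(a;2s;4\pi mv)\big)=\Gamma(a+1)v^{a+1}{}_1F_1(a+1;2s;4\pi mv).
\]
Let $t>0$ and $\re(A)>0$, and note that $s+1-\frac\kappa2=B-j$. We integrate by parts $j$ times. The boundary terms are $O(|v^A|)$ at $0$ and decay exponentially at $\infty$. Therefore
\begin{align}
\int_0^\infty\alpha_{m,t}'\,\omega_s\,dv&=\frac{(k)_j}{j!}(4\pi)^{A+k-1}\frac{\Gamma(B)}{\Gamma(2s)}\int_0^\infty v^{A-1}{}_1F_1(B;2s;4\pi mv)\,e^{-4\pi(t+m)v}dv\notag\\
&=(4\pi)^{k-1}\frac{(k)_j}{j!}\frac{\Gamma(A)\Gamma(B)}{\Gamma(2s)}(t+m)^{-A}\,{}_2F_1\Big(A,B;2s;\frac m{t+m}\Big),\label{eq:term}
\end{align}
by termwise integration. For large $\re(s)$, \eqref{eq:alpha} also gives $\int_0^\infty|\alpha_{m,t}'\omega_s|\,dv=O(t^{-\re A})$. Since $a(t)$ and $b(t)$ grow polynomially, we may sum over $t$.
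\end{proof}

\begin{lemma}\label{lem:d}
If $\kappa>1$ and $m>0$, then $\int_0^\infty\alpha_{m,0}\,\omega_*'\,dv=-d(m)$.
\end{lemma}

\begin{proof}
Treat $k$ as a real variable. For $k>1$ the product $\alpha_{m,0}\omega_*$ vanishes at $0$ and $\infty$. By dominated convergence the integral is then $-\lim_{t\to0}\int_0^\infty\alpha_{m,t}'\omega_*\,dv$. We evaluate this by \eqref{eq:term} at $s=\frac\kappa2$, where $A=\ell+j$ and $B=j+1$. Gauss's formula
\[
{}_2F_1(\ell+j,j+1;\kappa;1)=\frac{\Gamma(\kappa)\Gamma(k-1)}{\Gamma(k+j)\Gamma(k+\ell+j-1)}
\]
gives the claim for $k>1$. After multiplication by $k-1$, both sides are analytic in $k$ as long as $\kappa>1$. This gives every $k\neq1$. For $k=1$, pass to the limit using $\log v=\lim_{k\to1}\frac{v^{1-k}-1}{1-k}$ and $[1,q^m]_j=\frac{(k)_j}{j!}m^jq^m$.
\end{proof}

\subsection{Analytic continuation}
By \eqref{eq:lower}, the poles of $f^+$ do not affect $L_\kappa F$, and
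\[
L_\kappa F=v^{2-k-j}\cc+O(e^{-\varepsilon v}),\qquad \cc=\frac{(k)_j(\ell)_j}{j!\,(-4\pi)^j}\,\overline{a(0)}\otimes b(0).
\]
We solve $(\cD+\lambda(s))G_s=L_\kappa F$ by first removing the growing term. Put $z_s=0$ if $\cc=0$, and otherwise
\[
z_s(v)=\begin{dcases}
\frac{v^{2-k-j}\,\cc}{\lambda(s)+(\ell+j)(k+j-1)}&\text{if }k+j\neq1,\\
\frac{1}{\lambda(s)}\Big(v-\frac{\kappa-1}{s+\frac\kappa2-1}\,v^{s+1-\kappa/2}\Big)\cc&\text{if }k+j=1.
\end{dcases}
\]
The second line occurs exactly in the exceptional case, because $(k)_j=0$ when $j=1-k>0$. The function $z_s$ is holomorphic at $s_j$. By \eqref{eq:power}, $(\cD+\lambda(s))z_s=v^{2-k-j}\cc$.

Fix a smooth function $\chi(v)$ with $\chi=0$ for $v\leq1$ and $\chi=1$ for $v\geq2$. Let $Z_s$ be the form of weight $\kappa-2$ that equals $\chi z_s$ on $\cF$. Then $\Psi_s=L_\kappa F-(\cD+\lambda(s))Z_s$ is a meromorphic family in $\cL^+$, holomorphic at $s_j$. Define
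\[
G_s=Z_s+(\cD+\lambda(s))^{-1}\Psi_s,\qquad\text{so that}\qquad(\cD+\lambda(s))G_s=L_\kappa F .
\]
By Lemma \ref{lem:res} and elliptic regularity, $G_s$ is a meromorphic family of smooth functions for $s\in\Omega$. Locally in $s$ it takes values in some $\cE_K$, and $RG_s$ is holomorphic at $s_j$.

\begin{proposition}\label{prop:M}
The function $\cM=F+(RG_s)|_{s=s_j}$ is a harmonic Maass form of weight $\kappa$ with square-integrable shadow. The coefficients $c_\cM(m)$ of $\cM^+$ satisfy $c_\cM(m)=c^+(m)$ for $m<0$.
\end{proposition}

\begin{proof}
We have $L_\kappa(F+RG_s)=\lambda(s)G_s$. By Lemma \ref{lem:res} this tends to $\Pi\Psi_{s_j}=v^{2-\kappa}\bar\phi$, with $\phi$ holomorphic and square-integrable. So $\xi_\kappa\cM=\phi$. Thus $\cM$ has an expansion of the form \eqref{eq:f}, except that $\cM^+$ might have infinitely many negative terms.

For $m<0$ the coefficient of $q^m$ in $\cM-F$ tends to $c_\cM(m)-c^+(m)$ as $v\to\infty$. This limit is zero, because $v^{-K}(\cM-F)$ is square-integrable.
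\end{proof}

Fix $m\geq0$. Let $\gamma_s(v)$ and $\beta_s(v)$ be the coefficients of $q^m$ in $G_s$ and $RG_s$. They satisfy
\begin{equation}\label{eq:ode}
(\varpi\gamma_s)'=\varpi\beta_s,\qquad -\beta_s'+\lambda(s)v^{-2}\gamma_s=\alpha' .
\end{equation}

\begin{lemma}\label{lem:green}
Let $s$ be real and large, and let $T>0$. In the exceptional case assume $m>0$. Then
\begin{equation}\label{eq:green}
\Phi_m^*(s)=(\gamma_s\omega_s'-\beta_s\omega_s)(T)-\int_0^T\alpha_0'\,\omega_s\,dv+\int_T^\infty\alpha_>'\,\omega_s\,dv .
\end{equation}
\end{lemma}

\begin{proof}
Put $W=\gamma_s\omega_s'-\beta_s\omega_s$. By \eqref{eq:kummer} and \eqref{eq:ode}, $W'=\alpha'\omega_s$. So $W$ has a limit $W(0)$ as $v\to0$. By Proposition \ref{prop:series} it suffices to show that $W(0)=\Phi_m^*(s)-\Phi_m(s)$.

Outside the exceptional case, $G_s\in\cE_K$ with $K$ independent of $s$. A point of $\cF$ has $O(1/\varepsilon)$ translates in the box $[0,1]\times[\varepsilon,1]$, and none unless its imaginary part is at most $1/\varepsilon$. So the integrals of $|G_s|^2$ and $|RG_s|^2$ over the box grow at most like a fixed power of $1/\varepsilon$. It follows that
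\[
\int_0^1(|\gamma_s|+|\beta_s|)\,v^{K'}dv<\infty
\]
for some $K'$ independent of $s$. Now $\omega_s$ and $v\omega_s'$ are $O(v^{s+\kappa/2-1})$ at $0$. Thus $W/v$ is integrable at $0$ for large $s$, and $W(0)=0$.

In the exceptional case, let $E^\flat$ be the Eisenstein series of weight $\kappa-2$ with leading term $v^{s+1-\kappa/2}\cc/(s+\frac\kappa2-1)$, so that $RE^\flat=E$. The function $G_s+\frac{\kappa-1}{\lambda(s)}E^\flat$ solves the same equation as $G_s$. It lies in $\cE_K$ with $K$ independent of $s$, so the previous paragraph applies to it.

The expression $W$ formed with $E^\flat$ alone is constant, since $(\cD+\lambda(s))E^\flat=0$. The coefficient of $q^m$ in $E^\flat$ is bounded as $v\to\infty$, so this constant is $-m^{1-s-\kappa/2}e_m(s)$. Hence $W(0)=\frac{\kappa-1}{\lambda(s)}m^{1-s-\kappa/2}e_m(s)$, as required.
\end{proof}

\subsection{Evaluating the lift at the harmonic point}

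\begin{proposition}\label{prop:positive}
Let $m>0$. Then $\Phi_m^*$ is meromorphic on $\Omega$ and holomorphic at $s_j$, and
\[
c_\cM(m)=c^+(m)-m^{\max(\kappa-1,0)}\Phi_m^*(s_j)+\int_0^\infty\alpha_0\,\omega_*'\,dv .
\]
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:green} is meromorphic on $\Omega$; for the first integral, expand $\omega_s$ in powers of $v$. Both integrals are holomorphic at $s_j$. Indeed $\alpha_0'\omega_s=O(|v^{A-1}|)$ at $0$ by \eqref{eq:alpha}, and $A\geq\ell+j>0$ at $s_j$.

We know that $\beta_s$ is holomorphic at $s_j$. By \eqref{eq:ode}, each polar Laurent coefficient of $\gamma_s$ is then a multiple of $1/\varpi$. But $|q^m|/\varpi$ grows exponentially, whereas the Laurent coefficients of $G_s$ lie in $\cE_K$. So $\gamma_s$ is holomorphic at $s_j$, and hence so is $\Phi_m^*$.

By the definition of $\cM$ we have $\beta_{s_j}=c_\cM(m)-\alpha$. The same growth argument gives $\varpi\gamma_{s_j}=-\int_v^\infty\varpi\beta_{s_j}$. Since $\omega_*'$ is a multiple of $\varpi$ and $\omega_*(\infty)=1$, we obtain
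\[
(\gamma_{s_j}\omega_*'-\beta_{s_j}\omega_*)(T)=\alpha(T)\omega_*(T)+\int_T^\infty\alpha\,\omega_*'\,dv-c_\cM(m).
\]
Moreover $\int_0^T\alpha_0'\omega_*\,dv=\alpha_0(T)\omega_*(T)-\int_0^T\alpha_0\omega_*'\,dv$. Insert both formulas into \eqref{eq:green}, multiplied by $m^{\max(\kappa-1,0)}$, at $s=s_j$. The terms $\alpha_0(T)\omega_*(T)$ cancel, and letting $T\to\infty$ gives the claim.
\end{proof}

\begin{proposition}\label{prop:zero}
If $\kappa\leq1$, then $\Phi_0$ is meromorphic on $\Omega$ and holomorphic at $s_j$. In all cases $c_\cM(0)=c^+(0)-\CT(\cR)$.
\end{proposition}

\begin{proof}
Let $m=0$. Then $\alpha_{0,0}=(-1)^j\binom{\ell+j-1}jD^j\epsilon_0$.

Suppose first that $(k)_j=0$. Then $\kappa>2$, $L_\kappa F=0$, $\cM=F$, and $\alpha_>=0$. We have $\alpha_{0,0}=0$ for $j>1-k$, and $\alpha_{0,0}=(4\pi)^{-j}(\ell)_j/j=-d(0)$ for $j=1-k$. This proves the claim.

Now let $(k)_j\neq0$. Then $\alpha_0=v^{1-k-j}\cc/(1-k-j)$, or $\alpha_0=\cc\log v$ if $k+j=1$. In both cases $Rz_{s_j}=-\alpha_0$.

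For $s>s_j$ the function $\gamma_s-z_s$ is square-integrable at $\infty$ and is mapped to $v^2\alpha_>'$ by $\cD+\lambda(s)$. The homogeneous solutions are $v^{1+s-\kappa/2}$ and $v^{2-s-\kappa/2}$, and only the second is square-integrable. Hence
\[
\gamma_s=z_s+\mathfrak a(s)\,v^{2-s-\kappa/2}+\tilde\gamma_s .
\]
Here $\tilde\gamma_s$ is the exponentially decaying solution given by variation of constants. It is entire in $s$, so $\mathfrak a(s)$ is meromorphic on $\Omega$. Applying $R$ gives
\[
\beta_s=Rz_s-\mathfrak b(s)\,v^{1-s-\kappa/2}+R\tilde\gamma_s,\qquad \mathfrak b(s)=(s-\tfrac\kappa2)\,\mathfrak a(s).
\]
Thus $\mathfrak b$ is holomorphic at $s_j$, and the coefficient of $q^0$ in $\cM$ is
\[
c^+(0)-\mathfrak b(s_j)\,v^{\min(1-\kappa,0)}+O(e^{-\varepsilon v}).
\]
For $\kappa>1$ this shows that $c_\cM(0)=c^+(0)$.

For $\kappa\leq1$ it shows that $c_\cM(0)=c^+(0)-\mathfrak b(s_j)$. This case is not exceptional, so \eqref{eq:green} applies. We have $\omega_s=\omega_s(1)v^{s+\kappa/2-1}$ with $\omega_{s_j}(1)=1$. The contributions of $z_s$ and $\alpha_0$ to \eqref{eq:green} are multiples of $T^A$, and they cancel. Letting $T\to\infty$ gives
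\[
\Phi_0(s)=(2s-1)\,\omega_s(1)\,\mathfrak a(s)=\frac{2s-1}{s-\frac\kappa2}\,\omega_s(1)\,\mathfrak b(s).
\]
The fraction equals $1$ at $s_j$ if $\kappa<1$, and it is identically $2$ if $\kappa=1$.
\end{proof}

\section{Eichler--Selberg type relations}\label{sec:ES}

\subsection{The general relation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:d} and \eqref{eq:omegastar}, the integral in Proposition \ref{prop:positive} equals $-d(m)\,\overline{a(0)}\otimes b(m)$ if $\kappa>1$, and vanishes otherwise. Propositions \ref{prop:M}, \ref{prop:positive}, and \ref{prop:zero} therefore show that \eqref{eq:main} equals $\cM^+$.

If $\kappa>2$, the shadow has negative weight and vanishes. This proves (1).

Let $\kappa\leq2$, and let $\phi$ be holomorphic and square-integrable of weight $2-\kappa$. Stokes' theorem, as in \cite[Proposition 3.5]{BF}, gives
\[
(\phi,\xi_\kappa\cM)=\lim_{v\to\infty}\int_0^1\langle\phi,\cM\rangle\,du=\CT\langle\phi,\cM^+\rangle .
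\]
The non-holomorphic part does not contribute, since $v^{1-\kappa}\to0$ if $\kappa>1$ and $\phi$ is cuspidal if $\kappa\leq1$. For $1<\kappa\leq2$ the correction term in \eqref{eq:main} has only positive exponents. For $\kappa\leq1$ it has non-negative exponents and $\phi$ is cuspidal. So $\cM^+$ may be replaced by $[f^+,g]_j$ on the right. If a weakly holomorphic completion exists, these constant terms vanish by the residue theorem, and so $\xi_\kappa\cM=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Apply the theorem to $f=\cG$ and $g=\Theta_{N^-,\psi}$, and take the trace from $P\oplus N$ to $L$ in every term.
\end{proof}

For $k=\frac32$ and $\ell=\frac12$ one has ${}_2F_1(j+\frac12,j+1;2j+2;y)=\big(\frac12+\frac12\sqrt{1-y}\big)^{-2j-1}$. The corollary then gives \eqref{eq:males}, with the terms $X_w=0$ supplied by $\cR$.

\subsection{Finite relations on Lorentzian lattices}
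The polynomial \eqref{eq:p} is spherical because
\[
\partial_x^2\,x^{2h+k-\frac12}=4h(h+k-1)\,x^{2h+k-\frac52},\qquad \Delta_Y(\psi|Y|^{2h})=4h(h+\ell-1)\,\psi|Y|^{2h-2}.
\]

For the moment let $c$ be any real vector in our cone with $Q(c)=1$. Let $\phi(x,Y)$ be a tempered distribution that is polynomial in $Y$. Define $\widehat\phi$ by convolving with $2\sqrt v\,e^{-4\pi vx^2}$ in $x$ and applying $\exp(-\Delta_Y/(16\pi v))$. This operation commutes with derivatives and fixes spherical polynomials. If $\phi$ is homogeneous of degree $\nu$, then $\widehat\phi$ satisfies the two equations of Proposition \ref{prop:vig}. For an orthonormal coordinate $y$ of $Y$ we have
\begin{equation}\label{eq:hat}
\widehat{x\phi}=\Big(x+\frac{\partial_x}{8\pi v}\Big)\widehat\phi,\qquad \widehat{y\phi}=\Big(y-\frac{\partial_y}{8\pi v}\Big)\widehat\phi .
\end{equation}

For any spherical $p$ put $\eta_c[p]=\sgn(x)p-\widehat{\sgn(x)p}$. By \eqref{eq:hat},
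\begin{equation}\label{eq:eta}
\eta_c[p]=\big(\sgn(x)-\erf(2\sqrt{\pi v}\,x)\big)p+p^\flat e^{-4\pi vx^2},
\end{equation}
where $p^\flat$ is a polynomial in $X$ that depends linearly on $p$. So $|\eta_c[p]q^{-Q(X)}|$ is bounded by a polynomial times $e^{-2\pi v(x^2+|Y|^2)}$, and
\[
\cN_c[p]=\sum_{X\in L'}\eta_c[p](X)\,q^{-Q(X)}\e_X
\]
converges. The next lemma is due to Roehrig and Zwegers \cite{RZ}.

\begin{lemma}\label{lem:RZ}
Let $c,c'$ lie in the same cone with $Q(c)=Q(c')=1$, and let $p$ be spherical of degree $\nu$. Then $\vartheta^{c,c'}[p]-\cN_c[p]+\cN_{c'}[p]$ transforms with weight $\nu+\frac{n+1}2$ for $\rho_{L^-}$. The coefficients of $\vartheta^{c,c'}[p]$ are finite sums.
\end{lemma}

\begin{proof}
If $X\neq0$ and $(X,c)(X,c')\leq0$, then $X$ is orthogonal to a positive vector, so $Q(X)<0$. By compactness, $-Q$ dominates a positive definite form on this region. This proves finiteness. The kernel of the series is the difference of the functions $\widehat{\sgn(x)p}$ formed with $c$ and with $c'$, so it is smooth. The bound just proved and \eqref{eq:eta} give the Schwartz condition of Proposition \ref{prop:vig}.
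\end{proof}

From now on $c$ spans $w$ and $p$ is given by \eqref{eq:p}.

\begin{lemma}\label{lem:bracket}
We have $[\cG,\Theta_{N^-,\psi}]_j^L=[\cG^+,\Theta_{N^-,\psi}]_j^L+C\,\cN_c[p]$.
\end{lemma}

\begin{proof}
Let $\phi=\sgn(x)x^{k-1/2}$. Then $x^{3/2-k}\epsilon_{x^2}(v)=C(\phi-\widehat\phi\,)$. Indeed both sides vanish as $v\to\infty$, and their $v$-derivatives agree because $\partial_v\widehat\phi=-\partial_x^2\widehat\phi/(16\pi v^2)$. So the non-holomorphic part of $\cG$ is $C\sum_{X\in P'}(\phi-\widehat\phi\,)q^{-x^2}\e_X$.

If $\phi_1(x)$ is homogeneous of degree $a$, then $x\partial_x\widehat{\phi_1}=(a+2v\partial_v)\widehat{\phi_1}$. Together with \eqref{eq:hat} this gives
\[
4\pi\,\widehat{x^2\phi_1}=\Big(4\pi x^2+\frac{a+\frac12}{v}+\partial_v\Big)\widehat{\phi_1}.
\]
Iterating, and arguing in the same way in $Y$, we find
\[
R_k^h\big(\widehat\phi\,q^{-x^2}\big)=(4\pi)^h\,\widehat{x^{2h}\phi}\;q^{-x^2},\qquad R_\ell^h\big(\psi\,q^{|Y|^2}\big)=(-4\pi)^h\,\widehat{|Y|^{2h}\psi}\;q^{|Y|^2}.
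\]
The form of \eqref{eq:RC} with raising operators now gives $[\widehat\phi q^{-x^2},\psi q^{|Y|^2}]_j=\widehat{\sgn(x)p}\;q^{-Q(X)}$. The form with $D$ gives $[\phi q^{-x^2},\psi q^{|Y|^2}]_j=\sgn(x)p\;q^{-Q(X)}$. Subtract, and sum over $X\in L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Lemma \ref{lem:bracket}, modularity follows once we show that $\Lambda-\cN_c[p]$ transforms with weight $\kappa$.

(1) The spherical polynomials of degree $\nu>0$ form a non-trivial irreducible representation of $\mathrm{SO}(L\otimes\C)$. By Borel's density theorem \cite{Bor}, the Zariski closure of $\Gamma_L$ contains this group. So the span of all differences $p'-p'\circ\sigma$ with $\sigma\in\Gamma_L$ is non-zero and invariant, and hence is the whole space. This gives the decomposition of $p$.

Substituting $X\mapsto\sigma X$ shows that $\cN_{\sigma c}[p']=\cN_c[p'\circ\sigma]$. Therefore
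\[
\Lambda-\cN_c[p]=\sum_h\big(\vartheta^{c,\sigma_hc}[p_h]-\cN_c[p_h]+\cN_{\sigma_hc}[p_h]\big),
\]
and Lemma \ref{lem:RZ} applies.

(2) The spherical polynomials of degree $\nu$ are spanned by the powers $(X,\zeta)^\nu$ with $\zeta$ complex and isotropic. The isotropic cone is irreducible for $n\geq2$, so we may require $(z,\zeta)\neq0$. Hence $\tilde p$ exists.

Write $z=\varsigma(c+c_1)$ with $\varsigma=\frac12(z,c)$, $c_1\perp c$, and $Q(c_1)=-1$. Write $X=xc+yc_1+Z$ with $Z$ orthogonal to $c$ and $c_1$. Then $(X,z)=2\varsigma(x-y)$. A non-zero term in the first sum of $\Lambda$ has $0\leq x<y$ or $y<x\leq0$, and $|x-y|\geq1/(2\varsigma)$. Thus $-Q(X)\geq|y|/(2\varsigma)+|Z|^2$. In the second sum $-Q(X)=|Z|^2$. So both sums converge and have finitely many terms for each exponent.

We apply Lemma \ref{lem:RZ} with $c'=c_T=c\cosh T+c_1\sinh T$ and let $T\to\infty$, with $\tau$ fixed. The vector $c_T$ is a positive combination of $c$ and $z$. So $\vartheta^{c,c_T}[p]$ tends to the first sum of $\Lambda$ by dominated convergence.

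The coordinates attached to $c_T$ satisfy $x_T\mp y_T=e^{\pm T}(x\mp y)$. By \eqref{eq:eta}, the terms of $\cN_{c_T}[p]$ are bounded by a polynomial in $X$ and $e^T$ times
\[
\exp\big(-\pi v\,(e^{2T}(x-y)^2+e^{-2T}(x+y)^2+2|Z|^2)\big).
\]
Hence the total contribution of the vectors with $(X,z)\neq0$ tends to $0$.

The other vectors form the classes $\{Z+tz:t\in t_X+\Z\}$. On such a line $x_T=y_T=\varsigma_Tt$, where $\varsigma_T=e^{-T}\varsigma$. We apply Poisson summation to $t\mapsto\eta_{c_T}[p](Z+tz)$. This function is piecewise smooth and rapidly decreasing, and it takes the mean value at its jump.

At a frequency $\xi\neq0$, the part $\sgn(t)p(Z+tz)$ has Fourier transform $2\sum_{h\geq1}(2\pi i\xi)^{-h}\partial_z^h\tilde p(Z)$. The $(\nu+1)$-st derivative of the smooth part is $e^{-4\pi v\varsigma_T^2t^2}$ times a polynomial in $t$, $Z$, and $e^{\pm T}$. Its transform carries the factor $e^{-\pi\xi^2/(4v\varsigma_T^2)}$, so its sum over $\xi\neq0$ and over all classes tends to $0$. By the Fourier series of $\BB_h$, the non-zero frequencies contribute in the limit
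\[
-2\sum_{h\geq1}\frac{\BB_h(t_X)}{h!}\,\partial_z^h\tilde p(Z).
\]

For the zero frequency let $p_0(Z)=\tilde p(Z)$, and let $\delta$ be the Dirac distribution. Differentiating gives
\[
\partial_z\,\eta_{c_T}[\tilde p]=\eta_{c_T}[p]+2\varsigma_T\Big(\delta(x_T)\tilde p-\widehat{\delta(x_T)\tilde p}\,\Big).
\]
Integrate this along the line. The left-hand side gives $0$. In the last term, integration against the Gaussian along $x_T=y_T$ undoes the factor $\exp(-\partial_{y_T}^2/(16\pi v))$ and sets $y_T=0$. We obtain
\[
\int_\R\eta_{c_T}[p](Z+tz)\,dt=2\widehat{p_0}(Z)-2p_0(Z),
\]
independently of $T$.

Collecting terms, the limit of the functions in Lemma \ref{lem:RZ} is
\[
\Lambda-\cN_c[p]+2\Theta_0,\qquad \Theta_0=\sum_{X\in(L'\cap z^\perp)/\Z z}\widehat{p_0}(Z)\,q^{|Z|^2}\e_X .
\]
It remains to see that $\Theta_0$ transforms with weight $\kappa$. The distribution $\varsigma_T\delta(x_T)p_0(Z)$ has degree $\nu$, so Proposition \ref{prop:vig} applies to $U=2\varsigma_T\sqrt v\,e^{-4\pi vx_T^2}\,\widehat{p_0}(Z)$. As $T\to\infty$, the terms with $(X,z)\neq0$ disappear as before. The sum of $2\varsigma_T\sqrt v\,e^{-4\pi v\varsigma_T^2t^2}$ over each class tends to $1$. So these theta series tend to $\Theta_0$, which completes the proof.
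\end{proof}

\subsection{Examples}\label{sec:examples}
Here $E_2$, $E_4$, and $E_{20}$ are the normalised Eisenstein series of level one, $\Delta$ is the discriminant function, and $\mathsf E_8$ is the root lattice.

\subsubsection*{Signature $(8,8)$}
Take $P=N^-=\mathsf E_8$ and $j=0$, so that $k=-2$, $\ell=4$, and $\kappa=2$. The Eisenstein series $f$ of weight $-2$ with leading term $v^3/3$ has shadow $E_4$ and
\[
f^+=-\frac{15}{2\pi^3}\Big(\zeta(3)+\sum_{t\geq1}\sigma_{-3}(t)q^t\Big).
\]
The form $\cM$ has weight $2$, level one, and no pole. Hence $\cM^+=-\frac{15}{2\pi^3}\zeta(3)E_2$. Since $d(m)=-2(4\pi m)^{-3}$, comparing coefficients gives \eqref{eq:E8}.

This example also shows that Theorem \ref{thm:finite} does not extend to all signatures. The coefficients of the series $\Lambda$ there lie in a finitely generated additive group, as do those of any weakly holomorphic form of level one. If such a series completed $f^+E_4$, then division by $E_4$ would show that the numbers $\sigma_{-3}(t)$ generate a finitely generated group. But their denominators are unbounded.

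\subsubsection*{Signature $(40,8)$}
Take $P=\mathsf E_8^5$, $N^-=\mathsf E_8$, and $j=2$, so that $k=-18$ and $\kappa=-10$. The cusp forms of weight $20$ are spanned by $\Delta E_4^2$. So we may choose $\cG_P^+=a_{-1}q^{-1}+O(1)$, and then $a_{-1}=(\Delta E_4^2,E_4^5)$. This is non-zero because $E_4^5\neq E_{20}$. Now
\[
[\cG_P^+,E_4]_2=10\,a_{-1}q^{-1}+O(1).
\]
No weakly holomorphic form of weight $-10$ has a simple pole, so no power series completes this bracket to a modular form. By Theorem \ref{thm:main}, the corrected bracket is mock modular, and its shadow is a non-zero multiple of $\Delta$.

\subsubsection*{Signature $(1,2)$}
Take $L=\Z^3$ with $Q=x^2-y^2-Z^2$, $c=(1,0,0)$, $z=(1,1,0)$, $k=\frac32$, $\psi=1$, and $j=1$. By Zagier \cite{Zag1} we may take $\cG^+=-8\pi\sum_mH(m)q^{m/4}\e_{m/2}$, where $H(m)$ is the Hurwitz class number. Here $p=x^3+\frac32x(y^2+Z^2)$, and $\square\tilde p=0$ forces $\tilde p(0,0,Z)=Z^4/8$.

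Sum the components in Theorem \ref{thm:finite}(2) and replace $\tau$ by $4\tau$. The result is a holomorphic modular form of weight $\frac92$ on $\Gamma_0(4)$, so it is determined by its first three coefficients. Let $\theta=\sum_{a\in\Z}q^{a^2}=\sum r_1(m)q^m$ and $F_2=\sum_{m\text{ odd}}\sigma_1(m)q^m$. We find that
\[
\sum_{a,b\in\Z}(5a^2+5b^2-2m)H(m-a^2-b^2)-\sum_{\substack{0<x<a,\ b\in\Z\\ a^2+b^2-x^2=m}}x(3m+5x^2)+\frac{6m^2+6m-1}{48}\,r_1(m)
\]
is the $m$-th coefficient of $-\frac1{48}\big(\theta^9+8\theta^5F_2-128\,\theta F_2^2\big)$.

\end{document}
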